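# The nontriviality problem for Gelfand–Shilov spaces, and star product algebras of test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for an arbitrary family of positive numbers $m_{kq}$ and in every dimension, when there is a nonzero function with $|x^k\partial^qf|\le Ch^{|k|+|q|}m_{kq}$. This solves the nontriviality problem for the Gelfand–Shilov spaces of type $S$ with no assumption on the weights. For product weights the answer is a pair of conditions of Denjoy–Carleman type. The same conditions describe, up to dilation, all possible joint rates of decay of a function and its Fourier transform. As an application we identify the nonzero Moyal algebras among the generalized spaces of type $S$, and show that every nonzero isotropic Moyal algebra of type $S$ contains one of them.

## 1. Introduction

Let $m=(m_{kq})_{k,q\in\mathbb N^d}$ be any family of positive numbers. Let $S(m)$ be the space of Schwartz functions on $\mathbb R^d$ such that
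$$\|x^k\partial^qf\|_\infty\le Ch^{|k|+|q|}m_{kq}\qquad(k,q\in\mathbb N^d)$$
for some $h,C>0$. Let $\Sigma(m)$ be the subspace where this holds for every $h>0$, with $C=C(h)$. When $m_{kq}=a_{|k|}b_{|q|}$ we write $S^b_a$ and $\Sigma^b_a$.

Spaces of this kind were introduced by Gelfand and Shilov [5]. Soloviev [10] proposed that the test functions of noncommutative quantum field theory should form such a space, closed under the Moyal product. He decided which of the classical spaces $S^\beta_\alpha$, given by $a_n=n^{\alpha n}$ and $b_n=n^{\beta n}$, are closed in this sense. A smaller test function space admits more singular fields, so one wants to know how small the space can be. This leads to a question that goes back to Gelfand and Shilov in the 1950s: *when is $S(m)\neq\{0\}$?*

### Previous results

The main known results concern product weights.

- For $a_n=1$ the answer is the Denjoy–Carleman theorem.
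- Gelfand and Shilov [5] settled the spaces $S^\beta_\alpha$. The condition $n!\le C^{n}a_nb_n$ is necessary for $S^b_a\ne\{0\}$, but it is not sufficient.
- Hirschman [7] treated quasianalytic classes containing the analytic class. Debrouwere and Vindas [4] gave an explicit answer for $b_n=n!$. Further partial results are due to Babenko [1] and to Katznelson and Mandelbrojt [8]. The general problem, in its weight function form, is recorded as open in [3].
- The strongest result I know is due to Neyt [9]. He characterizes the nontriviality of $S^b_a$ and $\Sigma^b_a$ for log-convex sequences under regularity assumptions. In his main statement one sequence, say $b$, is such that $n!/b_n$ is again a weight sequence. The other has moderate growth, and its quotients $\alpha_n=a_n/a_{n-1}$ satisfy $\alpha_{Qn}\ge2\alpha_n$ for some $Q$ and all large $n$. He also gives versions with relaxed hypotheses, uncertainty principles for moderate weights, and exact thresholds for regularly varying weights.

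### New results

For a sequence $t=(t_j)_{j\ge1}$ of positive numbers put
$$A_n=\sum_{j\le n}t_j,\qquad B_n=\sum_{j\le n}\frac1{j\,t_j},\qquad \mu^t_{kq}=(A_k)^k(B_q)^q,$$
with $0^0=1$. We call the pair $(A,B)$ a *profile*. For example, $t_j=j^{-1/2}$ gives the moments of a Gaussian, up to exponential factors. The main theorem says that every profile is realized by a function, and that no function does better than a product of profiles.

**Theorem 1.** *There are an absolute constant $K$ and a constant $K_d$, depending only on $d$, with the following properties.*

*(i) For every $t$ there is a nonzero $\varphi\in\mathcal S(\mathbb R)$ such that, for all $k,q\in\mathbb N$,*
$$\|x^k\varphi^{(q)}\|_\infty\le K^{k+q}A_1\cdots A_k\,B_1\cdots B_q\le K^{k+q}\mu^t_{kq}.$$

*(ii) For every nonzero $f\in\mathcal S(\mathbb R^d)$ there are sequences $t^1,\dots,t^d$ and a number $c>0$ such that, for all $k,q\in\mathbb N^d$,*
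$$\|x^k\partial^qf\|_\infty\ge c\,K_d^{-|k|-|q|}\prod_{i=1}^d\mu^{t^i}_{k_iq_i}.$$

Taking tensor products in (i), we obtain the solution of the problem.

**Corollary 2.** *For arbitrary $m$, we have $S(m)\ne\{0\}$ if and only if there are $t^1,\dots,t^d$ such that, for some $h,C>0$,*
$$\prod_{i=1}^d\mu^{t^i}_{k_iq_i}\le Ch^{|k|+|q|}m_{kq}\qquad(k,q\in\mathbb N^d).$$
*Likewise, $\Sigma(m)\neq\{0\}$ if and only if there are $t^1,\dots,t^d$ for which this holds for every $h>0$, with $C=C(h)$.*

These numerical inequalities are convex in the variables $\log t^i_j$. For product weights they can be solved explicitly. The relevant condition on two positive nondecreasing sequences is
$$\sum_{j\le n}\frac1{\beta_j}=O(\alpha_n)\qquad\text{and}\qquad\sum_{j\le n}\frac1{\alpha_j}=O(\beta_n).\tag{N}$$

**Theorem 3.** *Let $a,b$ be arbitrary positive sequences. For $n\geq1$ put $\alpha_n=\inf_{l\ge n}a_l^{1/l}$ and $\beta_n=\inf_{l\ge n}b_l^{1/l}$. Then $S^b_a\ne\{0\}$ if and only if $\alpha_1,\beta_1>0$ and (N) holds. The same is true for $\Sigma^b_a$ with $o$ in place of $O$. If $a,b$ are log-convex, one may instead take $\alpha_n=a_n/a_{n-1}$ and $\beta_n=b_n/b_{n-1}$.*

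Bounded $\alpha_n$ gives the Denjoy–Carleman theorem, and $\beta_n=n$ gives the condition $\log n=O(\alpha_n)$ of [4].

**Theorem 4.** *Let $\omega,\eta:[0,\infty)\to[0,\infty]$ be nondecreasing, vanish on $[0,1]$, and tend to $\infty$. Put $\alpha_n=\sup\{r:\omega(r)\le n\}$ and $\beta_n=\sup\{r:\eta(r)\le n\}$. Then (N) holds if and only if there are $c>0$ and a nonzero $f\in L^2(\mathbb R^d)$ with*
$$e^{\omega(c|x|)}f\in L^2,\qquad e^{\eta(c|\xi|)}\hat f\in L^2.$$

Here $\infty\cdot0=0$. We do not determine the best constant $c$, nor the best constants in Theorem 1.

Finally, let $\theta\ne0$ be a real antisymmetric $d\times d$ matrix, possibly degenerate. The Moyal product on $\mathcal S(\mathbb R^d)$ is
$$(f\star g)(x)=(2\pi)^{-d/2}\int f(x-\tfrac12\theta\zeta)\,\hat g(\zeta)\,e^{i\zeta\cdot x}\,d\zeta.\tag{1}$$
Call a sequence $a$ *regular* if $a_n=\alpha_1\cdots\alpha_n$, where $\alpha_n$ is positive and nondecreasing and $\alpha_{2n}=O(\alpha_n)$. Up to normalization, these are the log-convex sequences of moderate growth used in [11]. Call $m$ *isotropic* if $m_{kq}$ depends only on $|k|$ and $|q|$.

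**Theorem 5.** *(a) For regular $a,b$, with quotients $\alpha_n,\beta_n$, the space $S^b_a$ is a nonzero algebra under $\star$ if and only if (N) holds and $\beta_n=O(\alpha_n)$.*

*(b) If $m$ is isotropic and $S(m)$ is a nonzero algebra under $\star$, then $S(m)$ contains one of the nonzero algebras in (a).*

The sufficient condition for closedness under $\star$ is due to Soloviev; see [10] and [11, §5]. He proved its necessity for $S^\beta_\alpha$ and invertible $\theta$ in [10].

### Method and conventions

The main work is Theorem 1(ii). We test $f$ against functions that almost vanish on $[-X,X]$ and whose Fourier transforms almost vanish on $[-Y,Y]$. They are approximate elements of the Sonine spaces of de Branges [2]. Lemma 9 shows that both gaps can be enlarged, by amounts whose product is prescribed. Iterating this and applying a convexity lemma produces the profiles.

The Fourier transform is unitary, with kernel $e^{-ix\cdot\xi}$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_E$ for the norm of $L^2(E)$, and $\langle x\rangle=(1+x^2)^{1/2}$. The constant $C$ may change from line to line.

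## 2. Two lemmas on sequences

**Lemma 6.** *Let $p_0,p_1,\dots$ be positive integers with $p_{j+1}\ge4p_j$. Let $u_j,v_j>0$ satisfy*
$$\sum_{i\le j}\frac{p_i}{v_i}\le u_j,\qquad\sum_{i\le j}\frac{p_i}{u_i}\le v_j\qquad(j\ge0).$$
*Then there is a profile with $A_{p_j}\le10u_j$ and $B_{p_j}\le10v_j$ for all $j$.*

*Proof.* It suffices to find $\delta_i>0$ with
$$\sum_{i\le j}\delta_i\le5u_j,\qquad\sum_{i\le j}\frac{p_i}{\delta_i}\le5v_j\qquad(j\geq 0).\tag{2}$$
Indeed, put $t_n=\delta_j/\sqrt{np_j}$ for $p_{j-1}<n\le p_j$, where $p_{-1}=0$. The sums of $t_n$ and of $1/(nt_n)$ over this block are at most $2\delta_j$ and $2p_j/\delta_j$.

The inequalities (2) confine each $\delta_i$ to a compact subinterval of $(0,\infty)$. So it is enough to solve them for $j\le J$, with $J$ arbitrary. Consider the set of $(s,s')\in\mathbb R^{2J+2}$ such that, for some positive $\delta$,
$$s_j\ge\sum_{i\le j}\delta_i,\qquad s_j'\ge\sum_{i\le j}p_i/\delta_i\qquad (j\le J).$$
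This set is convex and is stable under increasing any coordinate. Suppose it does not contain $(5u,5v)$. Then there is a separating functional with coefficients $\lambda_j,\nu_j\ge0$, not all zero. Put
$$U=\sum_j\lambda_ju_j,\quad V=\sum_j\nu_jv_j,\quad\Lambda_i=\sum_{j\ge i}\lambda_j,\quad N_i=\sum_{j\ge i}\nu_j.$$
Separation gives
$$5(U+V)\le\inf_\delta\sum_i\Big(\Lambda_i\delta_i+\frac{N_ip_i}{\delta_i}\Big)=2\sum_i\sqrt{p_i\Lambda_iN_i}.$$
We have $\Lambda_iN_i\le\sum_{l\ge i}(\lambda_lN_l+\nu_l\Lambda_l)$ and $\sum_{i\le l}\sqrt{p_i}\le2\sqrt{p_l}$. Hence the right side is at most
$$4\sum_l\sqrt{p_l\lambda_lN_l}+4\sum_l\sqrt{p_l\nu_l\Lambda_l}.$$
By hypothesis, $\sum_lp_lN_l/u_l=\sum_j\nu_j\sum_{l\le j}p_l/u_l\le V$. By Cauchy–Schwarz the first sum is therefore at most $\sqrt{UV}$. The same holds for the second. Thus $5(U+V)\le8\sqrt{UV}\le4(U+V)$, a contradiction. ∎

**Lemma 7.** *Positive nondecreasing sequences $\alpha_n,\beta_n$ satisfy (N) if and only if some profile has $A_n=O(\alpha_n)$ and $B_n=O(\beta_n)$. The same holds with $o$ throughout.*

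*Proof.* For any profile, Cauchy–Schwarz gives $j^2\le B_j\sum_{i\le j}it_i$. Hence
$$\sum_{j\le n}\frac1{B_j}\le\sum_{i\le n}it_i\sum_{j\ge i}j^{-2}\le2A_n.$$
Replacing $t_j$ by $1/(jt_j)$ gives $\sum_{j\le n}1/A_j\le2B_n$. This proves the "if" statements.

Conversely, let $\rho_j$ be the supremum, over $n\ge4^j$, of the two ratios $\alpha_n^{-1}\sum_{l\le n}1/\beta_l$ and $\beta_n^{-1}\sum_{l\le n}1/\alpha_l$. Put
$$p_j=4^{j+1},\qquad u_j=3\sqrt{\rho_j}\,\alpha_{4^j},\qquad v_j=3\sqrt{\rho_j}\,\beta_{4^j}.$$
The sequence $\rho_j$ is nonincreasing, and $\sum_{i\le j}4^i/\beta_{4^i}\le\frac43\sum_{l\le4^j}1/\beta_l$, and similarly for $\alpha$. So Lemma 6 applies. For $4^j\le n<4^{j+1}$ it gives $A_n\le30\sqrt{\rho_j}\,\alpha_n$ and $B_n\le30\sqrt{\rho_j}\,\beta_n$. In the $o$ case, $\rho_j\to0$. ∎

## 3. Proof of Theorem 1(i)

As in the classical proof of the Denjoy–Carleman theorem, $\hat\varphi$ will be an infinite product of functions of exponential type. Our factors have flat tops.

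**Regularizing the profile.** Let $\Delta A_j$ and $\Delta B_j$ be the sums of $t_n$ and of $1/(nt_n)$ over $2^{j-1}<n\le2^j$, for $j\geq0$. By Cauchy–Schwarz, $\Delta A_j\,\Delta B_j\ge2^j/4$. Put $\delta_0=t_1$, and let $\delta_{j+1}$ be the point of $[\delta_j/2,4\delta_j]$ nearest to $\Delta A_{j+1}$. Put
$$\gamma_j=2^j/\delta_j,\qquad X_j=\sum_{i\le j}\delta_i,\qquad Y_j=\sum_{i\le j}\gamma_i,\qquad Y_{-1}=0.$$
Then $\delta_{j+1}\le\Delta A_{j+1}+\delta_j/2$ and $\gamma_{j+1}\le4\Delta B_{j+1}+\gamma_j/2$. Also $\delta_{j+1}\le4\delta_j$ and $\gamma_{j+1}\le4\gamma_j$. Consequently
$$X_j\le2A_{2^j},\quad Y_j\le8B_{2^j},\quad X_{j+1}\le5X_j,\quad Y_{j+1}\le5Y_j.\tag{3}$$

Let $J=J(n)$ be the least integer $J\geq0$ with $2^J\ge n$. For $1\le l\le n$, apply (3) starting from the index $i$ with $2^i\le l<2^{i+1}$. This gives $X_J\le2(4n/l)^3A_l$ and $Y_J\le8(4n/l)^3B_l$. Since $n^k/k!\le e^n$, we get, with an absolute constant $C$,
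$$X_J^kY_J^q\le C^nA_1\cdots A_k\,B_1\cdots B_q\qquad(n=k+q).\tag{4}$$

**The factors.** Let $N_j=6\cdot2^j$, and let $T_j$ be a random variable with density proportional to $(\sin s/s)^{2N_j}$. Since $\sin s/s\ge5/6$ on $[-1,1]$, we have $\mathbb P(|T_j|\ge r)\le(2/r)^{N_j}$ for $r\ge1$. Define
$$w_j(\xi)=\mathbb P\big(|\xi-\gamma_jT_j/8|\le Y_{j-1}+\gamma_j/2\big).$$
Then $0\le w_j\le1$. The Fourier transform of $w_j$ is supported in $|x|\le16N_j/\gamma_j=96\delta_j$.

If $|\xi|\le Y_{j-1}$, the event defining $w_j$ can fail only when $|T_j|\ge4$. If $|\xi|\ge Y_j$, it can hold only when $|T_j|\ge4+8(|\xi|-Y_j)/\gamma_j\ge4|\xi|/Y_j$. Thus
$$1-w_j(\xi)\le2^{-N_j}\quad(|\xi|\le Y_{j-1}),\qquad w_j(\xi)\le\Big(\frac{Y_j}{2|\xi|}\Big)^{N_j}\quad(|\xi|\ge Y_j).\tag{5}$$

**The product.** Let $F_j=w_0\cdots w_j$. By (5), $0\le F_j-F_{j+1}\le2^{-N_j}$. So $F_j$ converges uniformly to a continuous function $F$, and $F(0)\geq\prod_j(1-2^{-N_j})>0$. Put $\varphi(x)=\int F(\xi)e^{ix\xi}d\xi$, and define $\varphi_j$ from $F_j$ in the same way. Then $\varphi_j$ is supported in $|x|\le96X_j$.

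Fix $k,q$, and let $n=k+q$ and $J=J(n)$. For $j\ge J$ we have $N_j\ge q+2$, so (5) gives
$$\int|\xi|^qF_j\le4Y_j^{q+1},\qquad\int|\xi|^q(F_j-F_{j+1})\le4\cdot2^{-N_j}Y_j^{q+1}.$$
Write $\varphi=\varphi_J+\sum_{j\ge J}(\varphi_{j+1}-\varphi_j)$ and use (3):
$$\|x^k\varphi^{(q)}\|_\infty\le4(96X_J)^kY_J^{q+1}\Big(1+\sum_{j\ge J}2^{-N_j}5^{(j-J+1)(n+1)}\Big).$$
Since $(j-J+1)(n+1)\le2^{j+1}$, the last sum is at most $\sum_j(25/64)^{2^j}<1$. Now use (4) and $Y_J\le5^nY_0$, and divide $\varphi$ by $8Y_0$. This proves (i). ∎

By (4) and (5), the same function satisfies
$$|\xi|^n|\hat\varphi(\xi)|\le(CB_n)^n\qquad(n\ge1),\tag{6}$$
with $C$ depending on $t$.

## 4. Enlarging two gaps

Let $L^2_X$ be the space of functions in $L^2(\mathbb R)$ supported in $[-X,X]$. Let $PW_Y$ be the space of functions whose Fourier transform lies in $L^2_Y$.

**Definition.** A *$\rho$-probe at $(X,Y)$* is a function $\ell\in L^2(\mathbb R)$ with
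$$\|\ell\|\le1,\qquad\|\ell\|_{[-X,X]}\le\rho,\qquad\|\hat\ell\|_{[-Y,Y]}\le\rho.$$
It remains a $\rho$-probe when $X$ and $Y$ are decreased.

The next lemma is a standard use of the two-constants theorem; compare [6].

**Lemma 8.** *For $0<\kappa<1$ there is $C_\kappa$ such that, for all $w\in PW_Y$, $x_0\in\mathbb R$ and $\delta>0$,*
$$\|w\|_{(x_0-\delta,\infty)}\le e^{C_\kappa Y\delta}\,\|w\|^\kappa\,\|w\|_{(x_0,\infty)}^{1-\kappa}.\tag{7}$$
*Moreover, for all $X>0$,*
$$\|w\|\le2e^{4C_{1/2}XY}\|w\|_{\{|x|>X\}}.\tag{8}$$

*Proof.* The map $z\mapsto w(\cdot+z)$ is entire with values in $L^2$. Hence $u(z)=\log\|w(\cdot+z)\|_{(x_0,\infty)}$ is subharmonic. It satisfies $u(z)\le Y|z|+\log\|w\|$ everywhere, and $u(z)\le u(0)$ for $z\ge0$.

Consider the disc $|z|<R\delta$, slit along the positive axis. The harmonic measure of the circle, seen from $-\delta$, depends only on $R$ and tends to $0$ as $R\to\infty$. Choose $R=C_\kappa$ so that it is at most $\kappa$. The two-constants theorem, together with $u(0)\le\log\|w\|$, gives (7).

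For (8), square (7) with $\kappa=1/2$, $x_0=X$ and $\delta=2X$. Then add the inequality $\|w\|_{(-\infty,-X)}^2\le\|w\|\,\|w\|_{\{|x|>X\}}$. ∎

**Lemma 9.** *For $0<\tau<1$ there are $\varepsilon>0$ and $p_*$ such that the following holds for all integers $p\ge p_*$. Let $g\in\mathcal S(\mathbb R)$ satisfy $\|g\|,\|g'\|,\|xg\|\le1$. Let $X,Y>0$ satisfy $XY\le\varepsilon p$. Let $\ell$ be an $e^{-2p}$-probe at $(X,Y)$ with $|\langle g,\ell\rangle|\ge e^{-p}$.*

*Then there are $\delta>0$ and an $e^{-8p}$-probe $\tilde\ell$ at $(X+\delta,\;Y+\varepsilon p/\delta)$ with*
$$|\langle g,\tilde\ell\rangle|\ge e^{-\tau p}|\langle g,\ell\rangle|.$$

*Proof.* Put $\kappa=\tau/32$. Choose $\varepsilon$ with $6C_\kappa\varepsilon\le\tau/4$ and $4C_{1/2}\varepsilon\le1/2$. Write $h=\varepsilon p$ and $\sigma=e^{-\tau p}|\langle g,\ell\rangle|$. Then $\sigma\ge e^{-2p}$, and we may assume $h\ge1$. Suppose the conclusion fails.

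*Step 1: a decomposition at each scale.* For each integer $\nu\in[-2p,2p]$ we can write $g=v_\nu+w_\nu+r_\nu$ with
$$v_\nu\in L^2_{X+e^\nu},\qquad w_\nu\in PW_{Y+he^{-\nu}},\qquad\|v_\nu\|,\|w_\nu\|\le e^{8p}\sigma,\qquad\|r_\nu\|\le\sigma.$$
Indeed, the set of such sums is convex, balanced and weakly compact. If it did not contain $g$, some $\tilde\ell$ would satisfy
$$|\langle g,\tilde\ell\rangle|>\sigma\Big(\|\tilde\ell\|+e^{8p}\|\tilde\ell\|_{\{|x|\le X+e^\nu\}}+e^{8p}\|\widehat{\tilde\ell}\,\|_{\{|\xi|\le Y+he^{-\nu}\}}\Big).$$
Normalizing the bracket to be $1$ would give the required probe, with $\delta=e^\nu$.

Since $\|g'\|\le1$, the function $g$ is within $e^{-2p}$ of its projection on $PW_{Y+he^{2p}}$. So we may take $v_{-2p}=0$. Since $\|xg\|\le1$, we may likewise take $w_{2p}=0$.

*Step 2: comparing adjacent scales.* For $-2p\le\nu<2p$ put $\Delta v=v_{\nu+1}-v_\nu$ and $\Delta w=w_{\nu+1}-w_\nu$. Both have norm at most $2e^{8p}\sigma$, and
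$$\Delta v\in L^2_{X+e^{\nu+1}},\qquad\Delta w\in PW_{Y+he^{-\nu}},\qquad\|\Delta v+\Delta w\|\le2\sigma.$$

Suppose first that $e^\nu Y\le h$. Then $\Delta w\in PW_{2he^{-\nu}}$, and its norm on $\{|x|>X+e^{\nu+1}\}$ is at most $2\sigma$. Apply (7) on both half-lines, with $\delta=e^{\nu+1}$. We get
$$\|\Delta w\|_{\{|x|>X\}}\le4\sigma e^{6C_\kappa h+8\kappa p}\le4\sigma e^{\tau p/2}.$$
Hence
$$\|\Delta v\|_{\{|x|>X\}}\le6\sigma e^{\tau p/2}.\tag{9}$$

Suppose instead that $e^\nu Y>h$. Then $X<e^\nu$, because $XY\le h$. So $\widehat{\Delta v}\in PW_{4e^\nu}$, and its norm on $\{|\xi|>Y+he^{-\nu}\}$ is at most $2\sigma$. The same argument, with $\delta=he^{-\nu}$, gives
$$\|\widehat{\Delta w}\|_{\{|\xi|>Y\}}\le6\sigma e^{\tau p/2}.\tag{10}$$

*Step 3: the contradiction.* Let $\nu_0$ be the least $\nu\in[-2p,2p]$ with $e^\nu Y>h$, or $2p$ if there is none. Sum (9) over $\nu<\nu_0$ and (10) over $\nu\ge\nu_0$. Since $v_{-2p}=w_{2p}=0$, we obtain
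$$\|v_{\nu_0}\|_{\{|x|>X\}}+\|\hat w_{\nu_0}\|_{\{|\xi|>Y\}}\le24p\,\sigma e^{\tau p/2}.$$
Truncating $v_{\nu_0}$ and $\hat w_{\nu_0}$ gives $g=v+w+r$ with $v\in L^2_X$, $w\in PW_Y$ and, for large $p$,
$$\|r\|\le25p\,\sigma e^{\tau p/2}\le\tfrac12|\langle g,\ell\rangle|.$$
In particular $\|v+w\|\le2$. By (8), $\|w\|\le4e^{p/2}$, and so $\|v\|\le6e^{p/2}$. Since $\ell$ is an $e^{-2p}$-probe at $(X,Y)$,
$$\tfrac12e^{-p}\le\tfrac12|\langle g,\ell\rangle|\le|\langle v+w,\ell\rangle|\le10e^{-3p/2}.$$
This is false for large $p$. ∎

**Proposition 10.** *There is $c_d>0$ with the following property. Let $f\in\mathcal S(\mathbb R^d)$ be nonzero, with*
$$\|\langle x_1\rangle\cdots\langle x_d\rangle f\|\le1,\qquad\|\partial_if\|\le1\quad(1\le i\le d).\tag{11}$$
*Then there are profiles $(A^i,B^i)$, $1\le i\le d$, and an integer $p_0\geq1$ such that, for every $p=4^jp_0$ with $j\geq0$, there are $e^{-8p}$-probes $\ell_i$ at $(c_dA^i_p,\,c_dB^i_p)$ with*
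$$|\langle f,\ell_1\otimes\dots\otimes\ell_d\rangle|\ge e^{-p}.$$

*Proof.* Take $\varepsilon$ and $p_*$ from Lemma 9 with $\tau=3/(4d)$. Write $p_j=4^jp_0$ and $h_j=\varepsilon p_j$. We construct points $(X^i_j,Y^i_j)$ with the following property.

$(\mathrm P_j)$: For each $i$ we have $X^i_jY^i_j\le h_j$, and there are $e^{-2p_j}$-probes $\ell_i$ at $(X^i_j,Y^i_j)$ with $|\langle f,\bigotimes_i\ell_i\rangle|\ge e^{-p_j/4}$.

To obtain $(\mathrm P_0)$, first choose unit vectors $\ell_i$ with $\langle f,\bigotimes_i\ell_i\rangle\ne0$. Then choose $p_0\ge p_*$ large, and finally choose $X^i_0,Y^i_0>0$ small.

Assume $(\mathrm P_j)$. We replace the probes one at a time. To replace $\ell_i$, pair $f$ with the current probes in the other variables, and apply Lemma 9 with $p=p_j$ to the resulting function of $x_i$. This function satisfies the required bounds by (11). Each replacement costs at most a factor $e^{-\tau p_j}$, so the pairing stays at least $e^{-p_j}$ in modulus.

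We end with $e^{-8p_j}$-probes at points
$$(U_j,V_j)=(X_j+\delta_j,\;Y_j+h_j/\delta_j),$$
where we suppress the index $i$. Define
$$X_{j+1}=X_j+h_j/V_j\le U_j,\qquad Y_{j+1}=Y_j+h_j/U_j\le V_j.$$
Since $U_jV_j\ge h_j$,
$$X_{j+1}Y_{j+1}=X_jY_j+h_j\frac{X_j}{U_j}+h_j\frac{Y_j}{V_j}+\frac{h_j^2}{U_jV_j}\le4h_j=h_{j+1}.$$
Also $8p_j=2p_{j+1}$ and $p_j=p_{j+1}/4$. So the new probes give $(\mathrm P_{j+1})$.

By construction,
$$\sum_{l\le j}\frac{h_l}{V_l}\le X_{j+1}\le U_j,\qquad\sum_{l\le j}\frac{h_l}{U_l}\le Y_{j+1}\le V_j.$$
For each $i$, apply Lemma 6 to $u_j=U_j/\sqrt\varepsilon$ and $v_j=V_j/\sqrt\varepsilon$. With $c_d=\sqrt\varepsilon/10$, it gives a profile with $c_dA_{p_j}\le U_j$ and $c_dB_{p_j}\le V_j$. The probes at $(U_j,V_j)$ have the required property. ∎

## 5. Proof of Theorem 1(ii)

A single probe gives lower bounds for all moments of order at most $p$, by the following lemma.

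**Lemma 11.** *There is an absolute constant $C$ with the following property. Let $p\ge1$ and $0\le k,q\le p$ be integers. Let $\ell$ be an $e^{-8p}$-probe at $(X,Y)$, where $X>0$ and $Y\ge e^{-2p}$. Then*
$$\ell=(x^k\psi)^{(q)}+r,\qquad\|\psi\|_{L^1}\le C^pX^{-k}Y^{-q},\qquad\|r/\langle x\rangle\|\le e^{-3p},$$
*where $x^k\psi$ has compact support and belongs to the Sobolev space $W^{q,2}$.*

*Proof.* *Step 1.* We find an integer $s$ with $0\le s\le\min(k,q)$ and a function $u\in W^{\nu,2}(\mathbb R)$, where $\nu=q-s$, such that:

- (a) $\|u^{(\nu)}-\ell\|\le3e^{-8p}$;
- (b) $\|u^{(\nu-j)}\|\le C^pY^{-j}$ for $0\le j\le\nu$;
- (c) either $s=k$, or $u=0$ on $(-X/2,X/2)$;
- (d) $(XY)^s/s!\le C^p$.

Put $D=2e^4$ and $\ell_0=\ell\,1_{\{|x|>X\}}$.

If $XY\le8Dp$, take $s=\min(k,q)$. Then (d) holds because $(XY)^s/s!\le e^{XY}$. When $k>q$, take $u=\ell_0$. When $k\le q$, take $\hat u=(i\xi)^{-\nu}\hat\ell\,1_{\{|\xi|>Y\}}$. Properties (a)–(c) are immediate.

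If $XY>8Dp$, take $s=0$ and put
$$y(\xi)=\Big(\frac{\sin(D\xi/Y)}{D\xi/Y}\Big)^2,\qquad G=\sum_{l=p}^{2p}\binom{2p}l(1-y)^ly^{2p-l},\qquad\hat u=(i\xi)^{-q}G\hat\ell_0.$$
On the real line we have
$$0\le G\le1,\qquad G\le4^p(1-y)^p,\qquad 1-G\le4^py^p.$$
Since $1-y\le\min(1,D|\xi|/Y)$, we get $G\le4^p(D|\xi|/Y)^j$ for $0\le j\le p$. This gives (b).

For $|\xi|\ge Y$ we have $1-G\le(4/D^2)^p=e^{-8p}$. So (a) follows from $G\hat\ell_0-\hat\ell=G(\hat\ell_0-\hat\ell)-(1-G)\hat\ell$.

Finally, $\xi^{-q}G$ is entire, bounded on $\mathbb R$, and of exponential type at most $4pD/Y<X/2$. By the Paley–Wiener–Schwartz theorem, $u$ is the convolution of $\ell_0$ with a distribution supported in $[-X/2,X/2]$. This gives (c).

*Step 2.* Let $Iv(x)=\int_0^xv$ and $H=I^su$. Then $H^{(q)}=u^{(\nu)}$. Hardy's inequality gives
$$\|x^{-l}Iv\|\le\frac{1}{l-1/2}\|x^{1-l}v\|\le\frac2l\|x^{1-l}v\|\qquad(l\geq 1).$$
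Using it $s$ times, and then (b)–(d), we get
$$\|x^{-k}H\|\le\frac{2^s}{s!}\|x^{s-k}u\|\le\frac{2^s}{s!}\Big(\frac2X\Big)^{k-s}C^pY^{s-q}\le C^pX^{-k}Y^{-q}.\tag{12}$$

*Step 3.* Let $R\ge e^{4p}$, so that $RY\ge4p$. Take a smooth cutoff $0\le\chi\le1$ which equals $1$ on $[-R,R]$, is supported in $[-2R,2R]$, and satisfies $|\chi^{(j)}|\le(4p/R)^j$ for $j\le p$. This is the usual Ehrenpreis cutoff: convolve $1_{[-3R/2,3R/2]}$ with a mollifier and with $p$ normalized indicators of centered intervals of length $R/(2p)$. Put
$$\psi=x^{-k}\chi H,\qquad r=(\ell-u^{(\nu)})+\big((1-\chi)H\big)^{(q)}.$$
Then $\ell=(x^k\psi)^{(q)}+r$.

For $1\le j\le\nu$, property (b) gives $\|\chi^{(j)}H^{(q-j)}\|\le C^p$. For $j=\nu+l$ with $1\le l\le s$, we have $H^{(q-j)}=I^lu$ and $\|I^lu\|_{[-2R,2R]}\le(2R)^l\|u\|/l!$. Hence
$$\|\chi^{(j)}H^{(q-j)}\|\le C^p\Big(\frac{4p}{RY}\Big)^\nu\frac{(8p)^l}{l!}\le C^pe^{8p}.$$
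By the Leibniz rule, $\|((1-\chi)H)^{(q)}\|\le C_1^p$, where $C_1\ge1$ is absolute and in particular independent of $R$. This function vanishes on $[-R,R]$.

Take $R=(e^4C_1)^p$. Then $\|r/\langle x\rangle\|\le3e^{-8p}+e^{-4p}\le e^{-3p}$. Also $\|\psi\|_{L^1}\le2\sqrt R\,\|x^{-k}H\|$, and (12) completes the proof. ∎

**Proof of Theorem 1(ii).** Multiply $f$ by a constant so that (11) holds, and apply Proposition 10. Let $n=|k|+|q|$ be large, and choose $p=4^jp_0$ with $n\le p<4n$. Then $c_dB^i_p\ge c_dB^i_1\ge e^{-2p}$. So Lemma 11 gives $\ell_i=(x^{k_i}\psi_i)^{(q_i)}+r_i$ for each $i$. By (11),
$$\Big|\Big\langle f,\bigotimes_i\ell_i-\bigotimes_i(\ell_i-r_i)\Big\rangle\Big|\le(1+e^{-3p})^d-1\le\tfrac12e^{-p}.$$
Integrating by parts, we obtain
$$\tfrac12e^{-p}\le\Big|\Big\langle x^k\partial^qf,\bigotimes_i\psi_i\Big\rangle\Big|\le\|x^k\partial^qf\|_\infty\,C^{dp}c_d^{-n}\prod_i(A^i_p)^{-k_i}(B^i_p)^{-q_i}.$$
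Since $k_i,q_i\le p<4n$, this is the required bound, with $K_d$ depending only on $d$. The finitely many remaining pairs $(k,q)$ are absorbed in $c$, because $x^k\partial^qf\ne0$ for a nonzero Schwartz function. ∎

## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** For either choice of $\alpha_n$ in the statement, the sequence $\alpha_n$ is nondecreasing and $\alpha_1\cdots\alpha_n\le Ca_n$. Moreover, a positive nondecreasing sequence that is $O(a_n^{1/n})$ is $O(\alpha_n)$, and likewise with $o$. The same holds for $b$.

Let $f\in S^b_a$ be nonzero. Apply Theorem 1(ii) to the moments $x_1^nf$ and $\partial_1^nf$. It gives a profile with $A_n=O(a_n^{1/n})$ and $B_n=O(b_n^{1/n})$. Hence $\alpha_1,\beta_1>0$, and (N) follows from Lemma 7.

Conversely, assume (N). Take the profile given by Lemma 7 and the function $\varphi$ given by Theorem 1(i). Since $\prod_i(A_1\cdots A_{k_i})\le A_1\cdots A_{|k|}$, and similarly for $B$, we have $\varphi^{\otimes d}\in S^b_a$.

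For $\Sigma^b_a$, use $o$ throughout. Note that $A_n=o(\alpha_n)$ implies $A_1\cdots A_n\le C(h)h^na_n$ for every $h>0$. ∎

**Proof of Theorem 4.** Assume (N). Take the profile given by Lemma 7, and let $f=\varphi^{\otimes d}$. By Theorem 1(i) and (6),
$$|x|^n|f(x)|\le(C\alpha_n)^n,\qquad|\xi|^n|\hat f(\xi)|\le(C\beta_n)^n\qquad(n\ge1).$$
Put $c=1/(e^2C)$. If $\omega(c|x|)>n$, then $c|x|\ge\alpha_n$, and so $|f(x)|\le e^{-2n}$. Thus $|f|e^{2\omega(c|x|)}$ is bounded. Since $f\in L^1$, we get $e^{\omega(c|x|)}f\in L^2$. The same argument applies to $\hat f$.

Conversely, a function $f$ as in the theorem satisfies
$$\|f\|_{\{|x|>C\alpha_n\}}+\|\hat f\|_{\{|\xi|>C\beta_n\}}\le Ce^{-n}\qquad(n\ge1).\tag{13}$$
Let $0\ne\psi\in C_c^\infty(\mathbb R^d)$. Since $\alpha_n,\beta_n\ge1$, the nonzero Schwartz function $(f*\psi)\hat\psi$ also satisfies (13), with a larger $C$. So we may assume that $f$ is Schwartz and satisfies (11).

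For $p=4^jp_0$, Proposition 10 gives
$$\|f\|_{\{|x_1|>c_dA^1_p\}}\ge e^{-p}-e^{-8p}.$$
By Plancherel's theorem, the same holds for $\hat f$ with $B^1_p$. Comparing with (13) for $n=2p$, we get $A^1_p=O(\alpha_{2p})$ and $B^1_p=O(\beta_{2p})$. By monotonicity, $A^1_n=O(\alpha_{8n})$ and $B^1_n=O(\beta_{8n})$.

By Lemma 7, the sequences $\alpha_{8n},\beta_{8n}$ satisfy (N). So for $8n\le N<8n+8$,
$$\sum_{j\le N}\frac1{\beta_j}\le7+8\sum_{j\le n}\frac1{\beta_{8j}}\le C\alpha_{8n}\le C\alpha_N.$$
The other half of (N) follows in the same way. ∎

## 7. Star product algebras

If $a$ is regular, then $\alpha_n\le C(n/l)^{C}\alpha_l$ for $1\le l\le n$. Multiplying these inequalities and using $n^l/l!\le e^n$, we get
$$\alpha_n^l\le C^na_l\quad(l\ge0,\ n\ge1),\qquad a_ka_l\le a_{k+l}\le C^{k+l}a_ka_l.\tag{14}$$
For isotropic $m$ we also write $m_{kq}$ with scalar indices.

**Lemma 12.** *Let $a,b$ be regular, with $S^b_a\ne\{0\}$. Let $m$ be isotropic, and suppose $S^b_a\star S^b_a\subset S(m)$. Then*
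$$\beta_n^k\min(\alpha_n,\beta_n)^q\le C^nm_{kq}\qquad(k,q\in\mathbb N,\ n=k+q\ge1).$$

*Proof.* Let $E_h$ be the Banach space with norm
$$N_h(f)=\sup_{k,q\in\mathbb N^d}\frac{\|x^k\partial^qf\|_\infty}{h^{|k|+|q|}a_{|k|}b_{|q|}}.$$
Fix $h\ge1$ and $0\ne f\in E_h$. For $L=1,2,\dots$, consider the set of pairs $(g_1,g_2)\in E_{2h}\times E_{2h}$ such that $\|x^k\partial^q(g_1\star g_2)\|_\infty\le L^{|k|+|q|+1}m_{kq}$ for all $k,q$. These sets cover $E_{2h}\times E_{2h}$. They are closed, because $\star$ is continuous on $\mathcal S$. By Baire's theorem and bilinearity,
$$\|x^k\partial^q(g_1\star g_2)\|_\infty\le C^{|k|+|q|+1}m_{kq}\,N_{2h}(g_1)N_{2h}(g_2).\tag{15}$$

Write $\pi(y,\xi)f(x)=e^{i\xi\cdot x}f(x+y)$. By (14), the binomial formula and the Leibniz rule,
$$N_{2h}(\pi(y,\xi)f)\le C^n\qquad\text{if }|y|\le\alpha_n\text{ and }|\xi|\le\beta_n.\tag{16}$$
The same holds for $\bar f$.

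Put $w=f\star\bar f$. Since $\int w=\|f\|^2$, there is a point $x_0$ with $w(x_0)\ne0$. We have the identity
$$\pi(0,\xi+\zeta)f\;\star\;\pi(-\tfrac12\theta\zeta,-\xi)\bar f=e^{-\frac i2\xi\cdot\theta\zeta}\,\pi(\tfrac12\theta\xi,\zeta)w.\tag{17}$$
It is checked on exponentials, using $e^{iu\cdot x}\star e^{iv\cdot x}=e^{-\frac i2u\cdot\theta v}e^{i(u+v)\cdot x}$.

After renumbering the coordinates, there is a unit vector $\xi_0$ with $(\theta\xi_0)_1\ne0$. Take
$$\xi=\pm c\beta_n\xi_0,\qquad\zeta=(s,0,\dots,0),\qquad|s|\le s_0:=c\min(\alpha_n,\beta_n).$$
Here $c>0$ is so small that (16) applies to both factors in (17). Choose the sign so that the point $x=x_0-\frac12\theta\xi$ satisfies $|x_1|\ge\frac12|(\theta\xi)_1|$. Apply $x_1^k\partial_1^q$ to (17) and evaluate at this point. By (15) and (16),
$$\beta_n^k\,|(\partial_1+is)^qw(x_0)|\le C^nm_{kq}\qquad(|s|\le s_0).$$
The expression $(\partial_1+is)^qw(x_0)$ is a polynomial in $s$ with leading coefficient $i^qw(x_0)$. By Chebyshev's theorem, its maximum modulus on $[-s_0,s_0]$ is at least $(s_0/2)^q|w(x_0)|$. ∎

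**Proof of Theorem 5(a).** By Theorem 3, the space is nonzero exactly when (N) holds. If it is a nonzero algebra, Lemma 12 with $q=0$ gives $\beta_n^n\le C^na_n\le(C\alpha_n)^n$.

Conversely, let $f,g\in S^b_a$. Then $|\zeta|^l|\hat g(\zeta)|\le C^{l+1}b_l$. Using this for $l$ and $l+d+1$, together with (14), we get $\int|\zeta|^l|\hat g|\le C^{l+1}b_l$. Differentiate (1), and use $|x|^n\le2^n|x-\frac12\theta\zeta|^n+|\theta\zeta|^n$ and (14). This gives
$$|x|^n|\partial^q(f\star g)(x)|\le C^{n+|q|+1}(a_n+b_n)\,b_{|q|}.$$
If $\beta_n=O(\alpha_n)$, then $b_n\le C^na_n$, and so $f\star g\in S^b_a$. ∎

**Proof of Theorem 5(b).** Apply Theorem 1(ii) to the moments $x_1^k\partial_1^qf$ of a nonzero $f\in S(m)$. It gives a sequence $t$ with $\mu^t_{kq}\le C^{k+q+1}m_{kq}$. Take $X_j,Y_j$ from Section 3, and put $\alpha_n=X_{J(n)}$ and $\beta_n=Y_{J(n)}$.

By (3), these are the quotients of regular sequences $a,b$. They satisfy (N), since
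$$\sum_{l\le n}\frac1{\beta_l}\le\sum_{j\le J(n)}\frac{2^j}{\gamma_j}=\alpha_n,$$
and symmetrically. By (4),
$$\alpha_n^k\beta_n^q\le C^nm_{kq}\qquad(n=k+q\ge1).\tag{18}$$
Hence $\{0\}\ne S^b_a\subset S(m)$, and Lemma 12 applies.

Put $\alpha'_n=\max(\alpha_n,\beta_n)$ and $\beta'_n=\min(\alpha_n,\beta_n)$. These are again the quotients of regular sequences $a',b'$. Use (18) when $\alpha_n\ge\beta_n$, and Lemma 12 otherwise. In both cases $(\alpha_n')^k(\beta_n')^q\le C^nm_{kq}$, so $S^{b'}_{a'}\subset S(m)$. Finally,
$$\sum_{l\le n}\frac1{\beta'_l}\le\alpha_n+\beta_n\le2\alpha'_n,\qquad\sum_{l\le n}\frac1{\alpha'_l}\le\min(\alpha_n,\beta_n)=\beta'_n\le\alpha'_n.$$
By part (a), $S^{b'}_{a'}$ is a nonzero algebra under $\star$. ∎
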